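\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\crk}{crk}

\title[Linear matrix inequalities for derivative relaxations]{A lower bound for the size of linear matrix inequalities for derivative relaxations}
\author{Claude}
\date{Autonomous unpublished manuscript}

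\begin{document}

\begin{abstract}
Let $\sigma_d$ be the sum of the principal $d\times d$ minors of a Hermitian $n\times n$ matrix. Its hyperbolicity cone is a derivative relaxation of the positive semidefinite cone. We bound the size of a linear matrix inequality for this cone from below in terms of the least degree $D$ of a polynomial vector in the kernel of the pencil along $\sigma_d=0$. No symmetry of the pencil is assumed. The smallest possible value of $D$ is $d-1$, and for $d=\lfloor n/2\rfloor$ the bound is exponential in $n$ throughout the range $D\le(2-\epsilon)d$. It applies to every definite realization of a quotient $g/\sigma_d$, whatever the numerator. The problem without any restriction on $D$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\CC^n$ and $M=\End(V)$. For $1\le d\le n$ put $\sigma_d(X)=\tr\Lambda^dX$, and let
$$\Gamma_d=\{X\in M : X=X^*,\ \sigma_1(X)\ge0,\ \ldots,\ \sigma_d(X)\ge0\}.$$
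This is the closed hyperbolicity cone of $\sigma_d$. It is the $(n-d)$th \emph{derivative relaxation} of the positive semidefinite cone $\Gamma_n$ in the sense of Renegar \cite{renegar}.

\begin{definition}
A \emph{pencil of size $r$} is a linear map $A\colon M\to\CC^{r\times r}$ with $A(X^*)=A(X)^*$. It is \emph{definite} if $A(I)\succ0$ and $A(X)\succeq0$ whenever $X\succeq0$. A definite pencil is a \emph{representation} of $\Gamma_d$ if $\Gamma_d=\{X=X^*:A(X)\succeq0\}$. A \emph{kernel vector} of $A$ for $\sigma_d$ is a vector $v$ of forms on $M$ of a common degree such that
$$A(X)v(X)\equiv0\quad\text{and}\quad v(X)\not\equiv0\pmod{\sigma_d}.$$
The \emph{kernel degree} of $A$ is the least degree of such a vector.
\end{definition}

Every linear matrix inequality describing $\Gamma_d$ can be turned into a representation without increasing its size. A representation is singular on the boundary of $\Gamma_d$, so $\sigma_d$ divides its determinant and it has a kernel vector. A kernel vector of a definite pencil has degree at least $d-1$, since otherwise $Av=0$ and hence $v=0$.

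We prove the following trade-off between size and kernel degree.

\begin{theorem}\label{T:main}
Let $A$ be a definite pencil of size $r$ having a kernel vector of degree $D$ for $\sigma_d$. If $m$ is an integer with $2\le m\le2d-1-D$ and $2m+2\le n-d$, then
$$r+1\ \ge\ \frac1{2n}\binom{n-d-m-2}{m}.$$
\end{theorem}

The theorem bears on the question of how large a linear matrix inequality for a derivative relaxation has to be. For the nonnegative orthant, representations were found by Sanyal \cite{sanyal} for the first derivative and by Br\"and\'en \cite{branden} for all derivatives. For real symmetric matrices, they were found by Saunderson \cite{saunderson} for the first derivative and by Kummer \cite{kummer} in general. When $d$ is near $n/2$, the general constructions have exponential size, although Saunderson and Parrilo \cite{sp} gave descriptions of polynomial size which use additional variables.

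In the other direction, Raghavendra, Ryder, Srivastava and Weitz \cite{rrsw} showed by a counting argument that some hyperbolicity cones need representations of exponential size, and Oliveira \cite{oliveira} gave a conditional superpolynomial bound for explicit cones. Neither result applies to derivative relaxations, and we are not aware of a published superpolynomial lower bound for these cones.

Kummer's matrices are built from a kernel vector of degree $d-1$. His construction has the following Hermitian analogue, which we deduce from his result for the orthant.

\begin{proposition}\label{P:upper}
The cone $\Gamma_d$ has a representation of size $\binom n{d-1}^2$ and kernel degree $d-1$.
\end{proposition}

If $3m+2\le n-d$, then the binomial coefficient in Theorem \ref{T:main} is at least $2^m$. Taking $m=\min\{2d-1-D,\lfloor(n-d-2)/3\rfloor\}$ gives:

\begin{corollary}\label{C:exp}
Fix $0<\epsilon\le1$ and let $d=\lfloor n/2\rfloor$. The least size of a representation of $\Gamma_d$ of kernel degree at most $(2-\epsilon)d$ is $2^{\Theta(n)}$. For fixed $d$ and $D\le2d-3$, a representation of $\Gamma_d$ of kernel degree $D$ has size $\Omega(n^{2d-2-D})$ as $n\to\infty$.
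\end{corollary}

So for $d=\lfloor n/2\rfloor$, a representation of subexponential size would have to have about twice the kernel degree of the one in Proposition \ref{P:upper}, or more.

A second consequence concerns realizations of rational functions. One way to look for a linear matrix inequality is to choose a form $g$ that interlaces the given hyperbolic polynomial, as in \cite{kpv}, and to write the quotient as a matrix coefficient of the inverse of a definite pencil. For $\sigma_d$ there are many choices of $g$, among them the derivatives of $\sigma_d$ in all directions inside $\Gamma_d$. The lower bound holds for all of them.

\begin{corollary}\label{C:quotient}
Let $A$ be a definite pencil of size $r$, and suppose that $b^*A(X)^{-1}b=g(X)/\sigma_d(X)$ for a vector $b\in\CC^r$ and a nonzero polynomial $g$. Then $A$ has kernel degree $d-1$. In particular, if $d\ge2$ and $n\ge3d+2$, then
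$$r+1\ge\frac1{2n}\binom{n-2d-2}{d}.$$
\end{corollary}

\begin{remark}
We do not settle the question for arbitrary representations: the theorem says nothing when $D\ge2d-2$. The proof also uses the complex structure, and it gives no bound for real symmetric matrices or for the orthant.
\end{remark}

The proof has two parts. In the first, we let one eigenvalue of $X$ tend to infinity. This lowers $n$ and $d$ by one, and it lowers the kernel degree by at least two unless the kernel vector is a combination of minors. In the second part, we treat kernel vectors which are combinations of minors. The left and right kernel equations then force a certain contraction of the pencil to solve a Sylvester equation. Its solution is unique, and we show that a flattening of the solution has large rank.

\section{Proofs}

The form $\sigma_d$ is irreducible, because its factors are invariant under conjugation and the invariants form a polynomial ring on $\sigma_1,\ldots,\sigma_n$. Its Hermitian zeros are Zariski dense in its zero set, because a projection of rank $d-1$ is a smooth real point.

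For a nonzero form $p$ on $M$, let $\kappa(p)$ be the largest degree in $t$ of $p(X+tR)$, as $X$ ranges over $M$ and $R$ over the matrices of rank one. For a vector of forms, we take the maximum over its nonzero entries. The maximum is attained for general $X$ and $R$, so $\kappa(pq)=\kappa(p)+\kappa(q)$.

By the Cauchy formula, the forms of degree $D$ are the direct sum of pairwise non-isomorphic irreducible $\GL(V)\times\GL(V)$-modules $F_\lambda$, indexed by the partitions $\lambda$ of $D$ with at most $n$ rows. The module $F_\lambda$ contains the product of the leading principal minors whose sizes are the column lengths of $\lambda$ \cite{dep}. Hence $\kappa(p)\le\kappa$ if and only if $p\in\bigoplus_{\lambda_1\le\kappa}F_\lambda$. In particular, $\kappa(p)\le1$ if and only if $p$ is a linear combination of minors.

Suppose that $p$ has degree $D$ and $\kappa(p)\le\kappa$. Then $p$ vanishes to order at least $D-\kappa$ along the matrices of rank one, and the coefficient of $t^\kappa$ in $p(X+tR)$ is the Taylor term of order $D-\kappa$ at $R$. It therefore depends only on the normal component of $X$, which is the induced map $\ker R\to V/\im R$. If $R=zz^*$ for a unit vector $z$, this component is the compression $X'$ of $X$ to $z^\perp$, and the coefficient of $t$ in $\sigma_d(X+tR)$ is $\sigma_{d-1}(X')$.

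\begin{lemma}\label{L:lift}
Let $d\ge2$ and $\kappa\ge1$, and let $p$ be a form of degree $D$ with $\kappa(p)\le\kappa$. Suppose that for every unit vector $z$, the coefficient of $t^\kappa$ in $p(X+tzz^*)$ is divisible by $\sigma_{d-1}(X')$. Then there is a form $c$ of degree $D-d$, possibly zero, such that $p-c\sigma_d$ is zero or satisfies $\kappa(p-c\sigma_d)<\kappa$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the conormal bundle of the Segre variety $\PP(V)\times\PP(V^*)\subseteq\PP(M)$. The coefficients of $t^\kappa$ for $p$ and of $t$ for $\sigma_d$ define sections $\bar p$ of $\Sym^{D-\kappa}\mathcal N(D)$ and $\bar\sigma$ of $\Sym^{d-1}\mathcal N(d)$. The section $\bar\sigma$ is nowhere zero, since a matrix of rank one is conjugate to a multiple of $E_{11}$ or $E_{12}$, and both $x_{11}$ and $x_{12}$ occur in $\sigma_d$.

Put $e=D-d$ and $q=e-\kappa+1$. If $q<0$, the hypothesis gives $\bar p=0$, and we take $c=0$. Otherwise multiplication by $\bar\sigma$ embeds $\Sym^q\mathcal N(e)$ as a subbundle of $\Sym^{D-\kappa}\mathcal N(D)$. The points $zz^*$ are Zariski dense in the Segre variety, so $\bar p=\bar c\,\bar\sigma$ for a section $\bar c$ of $\Sym^q\mathcal N(e)$.

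The bundle $\mathcal N$ is the external tensor product $\Omega\boxtimes\Omega$ of the cotangent bundles of the two factors. Hence
$$\Sym^q\mathcal N(e)=\bigoplus_{|\mu|=q}(S_\mu\Omega)(e)\boxtimes(S_\mu\Omega)(e).$$
By the Borel--Weil theorem \cite[Ch.~4]{weyman}, the sections of the summand indexed by $\mu$ form a module isomorphic to $F_{(e-q,\mu)}$ if $\mu_1\le e-q$, and are zero otherwise. On the other hand, taking the coefficient of $t^{e-q}$ embeds $\bigoplus_{|\lambda|=e,\,\lambda_1=e-q}F_\lambda$ in the space of sections. The dimensions agree, so $\bar c$ comes from a form $c$ with $\kappa(c)\le e-q=\kappa-1$. Then $p$ and $c\sigma_d$ have the same coefficient of $t^\kappa$ for every $R$.
\end{proof}

We call a kernel vector $v$ \emph{reduced} if $\kappa(v)$ is as small as possible among the kernel vectors of the same degree which are congruent to $v$ modulo $\sigma_d$.

\begin{proposition}\label{P:contract}
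Let $d\ge2$, and let $A$ be a definite pencil of size $r$ with a reduced kernel vector $v$ of degree $D$ for $\sigma_d$. Put $\kappa=\kappa(v)$. Then there is a definite pencil on $\End(\CC^{n-1})$ of size at most $r$ with a kernel vector $v'$ for $\sigma_{d-1}$ of degree $D-\kappa$, and $\kappa(v')\le\kappa$.
\end{proposition}

\begin{proof}
We have $\kappa\ge1$, as $D\ge1$. Since $v$ is reduced, Lemma \ref{L:lift} provides a unit vector $z$ such that, for $R=zz^*$, the coefficient $v_\kappa$ of $t^\kappa$ in $v(X+tR)$ is not divisible by $\sigma_{d-1}(X')$.

Write $Av=\sigma_db$ and restrict to the matrices $X'+tR$ with $X'\in\End(z^\perp)$. On these, $\sigma_d=t\sigma_{d-1}(X')+\sigma_d(X')$. Expand $v=\sum t^iv_i$ and $b=\sum t^ib_i$; both sums stop at $i=\kappa$. The coefficients of $t^{\kappa+1}$ and $t^\kappa$ give
\begin{align*}
A(R)v_\kappa&=\sigma_{d-1}(X')\,b_\kappa,\\
A(X')v_\kappa+A(R)v_{\kappa-1}&=\sigma_{d-1}(X')\,b_{\kappa-1}+\sigma_d(X')\,b_\kappa.
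\end{align*}
Let $\Pi$ be the orthogonal projection onto the kernel of the Hermitian matrix $A(R)$. By the first equation, $\Pi b_\kappa=0$ and $v_\kappa\equiv\Pi v_\kappa$ modulo $\sigma_{d-1}(X')$. By the second, $\Pi A(X')\Pi v_\kappa\equiv0$. So $v'=\Pi v_\kappa$ is a kernel vector for the compression $A'$ of $X'\mapsto A(X')$ to $\ker A(R)$. This pencil is definite, because its value at the identity is the compression of $A(I)$. The assertions about the degree and $\kappa(v')$ are clear.
\end{proof}

We now turn to kernel vectors with $\kappa=1$. Write $\mathcal M_k$ for the span of the $k\times k$ minors. The next proposition is the last place where the proof of Theorem \ref{T:main} uses positivity.

\begin{proposition}\label{P:border}
Let $d\ge2$, and let $A$ be a definite pencil of size $r$ with a kernel vector for $\sigma_d$ satisfying $\kappa=1$. Then there are an integer $k$, a square matrix $N$ of linear forms of size $s\le r+1$, vectors $v,w\in\mathcal M_k^s$ and $b,c\in\CC^s$, and nonzero forms $f\in\mathcal M_{k+1}$ and $g\in\mathcal M_k$ such that
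\begin{equation}\label{E:system}
Nv=fb,\qquad w^TN=fc^T,\qquad c^Tv=w^Tb=g.
\end{equation}
Moreover, either $k=d-1$ and $f=\sigma_d$, or $k=d$ and $g=\sigma_d$.
\end{proposition}

\begin{proof}
Let $u$ be the given kernel vector, and write $Au=\sigma_d\beta$. The vector $\beta$ is nonzero, say of degree $e$, and $u$ has degree $d-1+e$. Since $\kappa(Au)\le2$, we have $\kappa(\beta)\le1$, so $\beta$ has entries in $\mathcal M_e$. On a general line whose direction has rank two, a nonzero element of the irreducible module $\mathcal M_i$ has degree $\min(i,2)$. Comparing degrees in $Au=\sigma_d\beta$ on such a line gives $3\ge2+\min(e,2)$. Thus $e\le1$.

Put $\tilde u(X)=\overline{u(X^*)}$ and $\tilde\beta(X)=\overline{\beta(X^*)}$. Then $\tilde u^TA=\sigma_d\tilde\beta^T$, and so
\begin{equation}\label{E:phi}
\tilde u^TAu=\sigma_d\varphi,\qquad\text{where}\quad\varphi=\tilde\beta^Tu=\tilde u^T\beta.
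\end{equation}
If $e=0$, take $(N,v,w,b,c)=(A,u,\tilde u,\beta,\tilde\beta)$, with $f=\sigma_d$ and $g=\varphi$. Here $g(I)=\sigma_d(I)\,\beta^*A(I)^{-1}\beta>0$.

Suppose that $e=1$, so that $\kappa(\varphi)\le2$. Let $R=zz^*$ for a unit vector $z$, and let $u_1$ be the coefficient of $t$ in $u(X+tR)$. The coefficient of $t^2$ in $Au=\sigma_d\beta$ gives $A(R)u_1=\sigma_{d-1}(X')\beta(R)$. Hence $\beta(R)=A(R)y$ for a constant vector $y$. The coefficient of $t^2$ in $\varphi(X+tR)$ is therefore
$$\beta(R)^*u_1=y^*A(R)u_1=\sigma_{d-1}(X')\,y^*\beta(R).$$
By Lemma \ref{L:lift}, there is a linear form $\ell$ such that $f=\ell\sigma_d-\varphi$ lies in $\mathcal M_{d+1}$.

Differentiating \eqref{E:phi} in the direction $I$ gives $\tilde u^TA(I)u\equiv\varphi\,\partial_I\sigma_d$ modulo $\sigma_d$. If $f$ were zero, then $u(X)^*A(I)u(X)$ would vanish at every Hermitian zero of $\sigma_d$, and $u$ would be divisible by $\sigma_d$. So $f\neq0$. Now \eqref{E:system} holds with $g=\sigma_d$,
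$$N=\begin{pmatrix}A&\beta\\ \tilde\beta^T&\ell\end{pmatrix},\qquad v=\begin{pmatrix}-u\\ \sigma_d\end{pmatrix},\qquad w=\begin{pmatrix}-\tilde u\\ \sigma_d\end{pmatrix},$$
and $b=c$ the last standard basis vector.
\end{proof}

To study \eqref{E:system}, we introduce some operators. Put $E=\Lambda^kV$ and $\mathcal K=\Lambda^{k+1}V\otimes E$. The space $\mathcal K$ has the orthonormal basis $e_U\otimes e_S$ with $|U|=k+1$ and $|S|=k$. Let $\iota_i$ be the adjoint of $e_i\wedge\cdot\,$, and define an isometric embedding
$$j\colon\mathcal K\to V\otimes E\otimes E,\qquad j(\omega\otimes\eta)=\frac1{\sqrt{k+1}}\sum_ie_i\otimes\iota_i\omega\otimes\eta.$$
Let $\tau$ interchange the two factors $E$, and put $P=jj^*$ and $\theta=j^*\tau j$. All of these maps are $\GL(V)$-equivariant. The operator $\Theta=(k+1)\theta$ is given by $\Theta(\omega\otimes\eta)=\sum_i(e_i\wedge\eta)\otimes\iota_i\omega$.

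A weight space of $\mathcal K$ is specified by the sets $\gamma=U\cap S$ and $L=U\triangle S$. Write $|L|=2h+1$. Given an ordering $(l,\alpha,\beta)$ of $L$, in which $\alpha$ and $\beta$ are lists of length $h$, put
$$[\beta]=\sgn(l,\alpha,\beta)\,(e_l\wedge e_\alpha\wedge e_\gamma)\otimes(e_\beta\wedge e_\gamma).$$
This depends only on the set $\beta$, and these vectors form an orthonormal basis of the weight space.

\begin{lemma}\label{L:odd}
We have $\Theta[\beta]=(-1)^h\sum_{\beta'\cap\beta=\emptyset}[\beta']$. The operator $\theta$ is diagonalizable, and no two of its eigenvalues, equal or distinct, have sum zero. If $|\beta\cap\beta'|=i$, then
\begin{equation}\label{E:inverse}
\langle[\beta'],\Theta^{-1}[\beta]\rangle=(-1)^{h-i}\,\frac{i!\,(h-i)!}{(h+1)!}.
\end{equation}
\end{lemma}

\begin{proof}
The term of $\Theta[\beta]$ indexed by $l$ interchanges $\alpha$ and $\beta$, which changes the sign of the ordering by $(-1)^h$. The term indexed by another element of $\alpha$ is treated in the same way, by making that element first. The terms indexed by $\gamma$ vanish. This proves the first formula.

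So $(-1)^h\Theta$ acts as the adjacency matrix of the Kneser graph of $h$-subsets of a $(2h+1)$-set. That matrix has eigenvalues $(-1)^i(h+1-i)$ for $0\le i\le h$ \cite[\S9.4]{godsil}. Hence all eigenvalues of the self-adjoint operator $\Theta$ lie in $\{1,-2,3,-4,\ldots\}$.

For \eqref{E:inverse}, let $i<h$. Among the $h$-subsets disjoint from $\beta$, exactly $h-i$ meet $\beta'$ in $h-i-1$ elements, and the other $i+1$ meet it in $h-i$ elements. The corresponding values of the right side of \eqref{E:inverse} sum to zero. If $i=h$, there are $h+1$ values, each equal to $(-1)^h/(h+1)$.
\end{proof}

\begin{proposition}\label{P:rank}
Suppose that \eqref{E:system} holds with $k\ge1$ and with $f,g$ nonzero. Assume either that $f=\sigma_{k+1}$, in which case put $\nu=k$, or that $g=\sigma_k$, in which case put $\nu=k+1$. If $n\ge2k+1+\nu$, then
$$2ns\ \ge\ \binom{n-2\nu}{2k+1-\nu}.$$
\end{proposition}

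\begin{proof}
Write $f=\tr(C_1\Lambda^{k+1}X)$ and $g=\tr(C_2\Lambda^kX)$, and put $F=C_1\otimes C_2\in\End(\mathcal K)$. One of $C_1,C_2$ is the identity. The other is a nonzero element $C\in\End(\Lambda^\nu V)$. Similarly, write
$$v_p=\tr(V_p\Lambda^kX),\qquad w_q=\tr(W_q\Lambda^kX),\qquad N(X)_{qp}=\tr(N_{qp}X),$$
and put $T=\sum_{p,q}N_{qp}\otimes V_p\otimes W_q$. Then
$$w(Y)^TN(Z)v(X)=\tr\bigl(T\,(Z\otimes\Lambda^kX\otimes\Lambda^kY)\bigr).$$

We first derive the Sylvester equation. By \eqref{E:system}, the expression above equals $f(X)g(Y)$ when $Z=X$. The module $V\otimes E$ is the sum of $\Lambda^{k+1}V$ and an irreducible module $H$ not isomorphic to it. So the operators $X\otimes\Lambda^kX$ span $\End(\Lambda^{k+1}V)\oplus\End(H)$, while the $\Lambda^kY$ span $\End(E)$. It follows that $j^*Tj=F$ and $(1-P)T(1-P)=0$, that is,
\begin{equation}\label{E:T}
T=PT+TP-jFj^*.
\end{equation}
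Taking $Z=Y$ instead shows that $\tau T\tau$ satisfies the same equations.

Put $\Sigma_1=j^*T\tau j$ and $\Sigma_2=j^*\tau Tj$. Substituting \eqref{E:T} into $j^*\tau T\tau j=F$ gives
$$\theta\Sigma_1+\Sigma_2\theta=F+\theta F\theta.$$
Replacing $T$ by $\tau T\tau$ interchanges $\Sigma_1$ and $\Sigma_2$. Therefore $\Sigma=(\Sigma_1+\Sigma_2)/2$ satisfies
\begin{equation}\label{E:sylvester}
\theta\Sigma+\Sigma\theta=F+\theta F\theta.
\end{equation}
By Lemma \ref{L:odd}, this equation has a unique solution $\Sigma=\Sigma(C)$ for each $C$. The solution depends linearly and $\GL(V)$-equivariantly on $C$.

Next we bound a flattening of $\Sigma$ from above. Arrange the entries
$$\Sigma(U',S';U,S)=\langle e_{U'}\otimes e_{S'},\Sigma(e_U\otimes e_S)\rangle$$
in a matrix with rows indexed by $(U',S)$ and columns indexed by $(S',U)$. Denote its rank by $\crk\Sigma$. This is the rank of the flattening of $\Sigma$ between $\Lambda^{k+1}V\otimes E^*$ and $E\otimes\Lambda^{k+1}V^*$, so it is $\GL(V)$-invariant. We have
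$$\Sigma_1(U',S';U,S)=\frac1{k+1}\sum_{i,p}\langle\iota_ie_{U'},V_pe_S\rangle\sum_{l,q}(N_{qp})_{il}\langle e_{S'},W_q\iota_le_U\rangle,$$
so $\crk\Sigma_1\le ns$. The same holds for $\Sigma_2$, with the roles of $V_p$ and $W_q$ interchanged. Thus $\crk\Sigma(C)\le2ns$.

The classes $[C]$ with $\crk\Sigma(C)\le2ns$ form a nonempty closed $\GL(V)$-stable subset of $\PP(\End\Lambda^\nu V)$. By the Borel fixed point theorem, we may assume that $C$ is a highest weight vector. The module $\Lambda^\nu V\otimes\Lambda^\nu V^*$ is multiplicity free, and its highest weight vectors are the multiples of
$$C(\omega)=e_{Q'}\wedge\iota_Q\,\omega,\qquad Q'=\{1,\ldots,\delta\},\quad Q=\{n-\delta+1,\ldots,n\},$$
for $0\le\delta\le\nu$. Here $\iota_Q$ is the adjoint of $e_Q\wedge\cdot\,$. From now on $C$ has this form.

It remains to bound $\crk\Sigma(C)$ from below. Let $\pi$ be the permutation which interchanges $Q$ and $Q'$, preserving their orders, and fixes the other indices. Choose any set $L$ of size $2k+1$ which contains $Q$ and is disjoint from $Q'$. Let $\mathcal K_L$ be the weight space spanned by the $e_U\otimes e_S$ with $U\sqcup S=L$.

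The operator $\pi F$ acts on $\mathcal K_L$ as a coordinate projection $\Delta$. It keeps the basis vectors with $Q\subseteq S$ if $\nu=k$, and those with $Q\subseteq U$ if $\nu=k+1$. Since $\delta\le\nu$, we have $\Delta\ne0$. As $\Sigma$ has the same weight as $F$, the operator $\pi\Sigma$ also preserves $\mathcal K_L$. By \eqref{E:sylvester}, its restriction $G$ satisfies
$$\theta G+G\theta=\Delta+\theta\Delta\theta.$$
Multiply by $\theta^{-1}$ and take traces. On $\mathcal K_L$ we have $h=k\ge1$, so by Lemma \ref{L:odd} the diagonal entries of $\theta$ are $0$ and those of $\theta^{-1}$ are $1$. Hence
$$2\tr G=\tr\bigl(\Delta(\theta^{-1}+\theta)\bigr)=\rank\Delta>0.$$
Consequently $\Sigma(\pi U,\pi S;U,S)\ne0$ for some decomposition $L=U\sqcup S$.

Since $\Sigma$ is a weight vector, its flattening is block diagonal, with blocks indexed by the row weights $1_{U'}-1_S$. The entry just found lies in the block of weight $1_{\pi U}-1_S$. Outside $Q\cup Q'$, the support of this weight is $L\setminus Q$. Different sets $L$ therefore give different nonzero blocks, and
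$$2ns\ge\crk\Sigma\ge\binom{n-2\delta}{2k+1-\delta}\ge\binom{n-2\nu}{2k+1-\nu}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Since $D\ge d-1$, we have $m\le d$. Apply Proposition \ref{P:contract} a total of $d-m$ times, passing to a reduced kernel vector at each stage. The result is a definite pencil on $\End(\CC^{n'})$, where $n'=n-d+m\ge3m+2$. It has size at most $r$ and a reduced kernel vector $v$ for $\sigma_m$.

We claim that $\kappa(v)=1$. If $\kappa=1$ at some stage, then this remains true at all later stages. Otherwise each step lowers the degree by at least two, so $\deg v\le D-2(d-m)\le m-1$. If moreover $\kappa(v)\ge2$, then one more step would give a kernel vector for $\sigma_{m-1}$ of degree at most $m-3$, which is impossible. This proves the claim.

Proposition \ref{P:border} now gives a system \eqref{E:system} with $s\le r+1$, in which $(k,\nu)$ is $(m-1,m-1)$ or $(m,m+1)$. In the two cases, Proposition \ref{P:rank} gives
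$$2n's\ge\binom{n'-2m+2}{m}\qquad\text{or}\qquad2n's\ge\binom{n'-2m-2}{m}.$$
The theorem follows, as $n'\le n$ and $n'-2m-2=n-d-m-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:upper}]
Put $k=d-1$. For $z\in\mathbb R^n$, let $K(z)$ be the matrix indexed by the $k$-subsets of $\{1,\ldots,n\}$ with entries
$$K(z)_{S,S'}=\frac1{d-|S\cap S'|}\sum_{l\notin S\cup S'}z_l=\sum_{l\notin S\cup S'}z_l\int_0^1x^{|S\setminus S'|}\,dx.$$
Kummer proved that $K(1,\ldots,1)\succ0$, and that $K(z)\succeq0$ if and only if $\operatorname{diag}(z)\in\Gamma_d$; see \cite[Thm.~5.5]{kummer} or \cite[Thm.~5.31]{ss}.

The self-adjoint operator $T=\frac12(j\theta^{-1}j^*\tau+\tau j\theta^{-1}j^*)$ commutes with $\tau$. So the formula
$$\langle\Phi',A(Z)\Phi\rangle=\tr\bigl(T\,(Z\otimes\Phi\otimes\Phi'^*)\bigr),\qquad\Phi,\Phi'\in\End(E),$$
defines a pencil on $\End(E)$, of size $\binom nk^2$. Since $j^*Tj=1$ and $(1-P)T(1-P)=0$, we have $A(X)\Lambda^kX=\sigma_d(X)\,1_E$. Thus $\Lambda^kX$ is a kernel vector of degree $d-1$.

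The pencil is equivariant under the unitary group, so it suffices to examine $A(Z)$ for $Z=\operatorname{diag}(z)$. This operator preserves the weight spaces of $\End(E)$. They are indexed by pairs of disjoint sets $I,J$ of a common size $i$, and have bases $\Phi_S=(e_I\wedge e_S)(e_J\wedge e_S)^*$ with $S$ disjoint from $I\cup J$. The first term of $T$ contributes
$$\tfrac12\bigl\langle(e_l\wedge e_J\wedge e_S)\otimes(e_I\wedge e_{S'}),\ \Theta^{-1}\bigl((e_l\wedge e_J\wedge e_{S'})\otimes(e_I\wedge e_S)\bigr)\bigr\rangle$$
to the coefficient of $z_l$ in $\langle\Phi_{S'},A(Z)\Phi_S\rangle$. The second term contributes the same with $I$ and $J$ interchanged.

This expression vanishes if $l\in J\cup S\cup S'$. Otherwise, put $t=|S\setminus S'|$ and apply \eqref{E:inverse}. The overlap $|\beta\cap\beta'|$ is $i$ if $l\notin I$ and $i-1$ if $l\in I$, and $h$ exceeds it by $t$. The two orderings of $L$ differ by $t$ transpositions, which cancels the sign in \eqref{E:inverse}. Hence
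$$\langle\Phi_{S'},A(Z)\Phi_S\rangle=\sum_{l\notin I\cup J\cup S\cup S'}z_l\int_0^1(1-x)^ix^t\,dx+\frac12\sum_{l\in I\cup J}z_l\int_0^1(1-x)^{i-1}x^t\,dx.$$
Now pair the elements of $I$ with those of $J$. Put $\psi_S=\sum_B(-1)^{|B\cap J|}e_{B\cup S}$, where $B$ runs over the sets consisting of one element from each pair. Summing over one pair at a time shows that the right side equals $2^{-i}\psi_{S'}^TK(z)\psi_S$. So every block of $A(Z)$ is a positive multiple of a compression of $K(z)$, and the block with $i=0$ is $K(z)$ itself. Therefore $A$ is a representation of $\Gamma_d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:quotient}]
The first step is a simple case of the polynomiality of Agler decompositions found by Knese \cite{knese}. After a congruence we may assume that $A(I)$ is the identity. Put $y=A^{-1}b$. For Hermitian $X$, decompose $b=\sum_\lambda b_\lambda$ along the eigenspaces of $A(X)$. Then
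$$y(X+tI)=\sum_\lambda\frac{b_\lambda}{t+\lambda},\qquad b^*y(X+tI)=\sum_\lambda\frac{\|b_\lambda\|^2}{t+\lambda}.$$
These functions of $t$ have the same poles, all simple. Hence $\sigma_d(X+tI)\,y(X+tI)$ is a polynomial in $t$ for every Hermitian $X$.

The denominator $\det A(X+tI)$ is monic in $t$. Division by it therefore leaves a remainder which is polynomial in $X$ and vanishes for Hermitian $X$, hence identically. So $v=\sigma_dy$ is a nonzero vector of forms of degree $d-1$ with $Av=\sigma_db$. The inequality is Theorem \ref{T:main} with $m=d$.
\end{proof}

\end{document}
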